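\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\hcal}{\mathcal H}
\newcommand{\kcal}{\mathcal K}
\newcommand{\vcal}{\mathcal V}
\newcommand{\bcal}{\mathcal B}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Lip}{Lip}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\begin{document}
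\title{The sharp solvability threshold for the Neumann problem for the $1$-Laplacian in metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the restricted Neumann problem for functions of least gradient in a complete doubling metric measure space with a Poincar\'e inequality. To every bounded open set on which the problem is defined we associate a positive boundary function $\kappa$, and we prove that a solution exists whenever the data satisfy $|f|\le\kappa$. If the perimeter measure has no atoms, this bound cannot be raised on any set of positive measure. The existence theorem of Lahti, Mal\'y and Shanmugalingam treats $|f|\le1$ under two regularity hypotheses; we show that a condition weaker than each of them gives $\kappa\ge1$. We also compute the relaxed energy for all integrable data and prove stability under weak convergence of the data. When the boundary has positive mean curvature and an exterior density condition holds, we obtain solutions for all continuous data and for generic integrable data, with no bound on their size.
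\end{abstract}

\section{Introduction}

In a smooth domain $\Om\subset\R^n$ with outer normal $\eta$, the Neumann problem for the $1$-Laplacian formally reads
\[
-\operatorname{div}\frac{Du}{|Du|}=0\ \text{ in }\Om,\qquad
\frac{Du}{|Du|}\cdot\eta=-f\ \text{ on }\partial\Om ,
\]
see for instance \cite{MRS}. The associated energy
\[
I_f(u)=\|Du\|(\Om)+\int_{\partial^*\Om}Tu\,f\,dP(\Om,\cdot)
\]
involves only total variation, perimeter and traces, and so it makes sense in a metric measure space. By homogeneity its infimum is $0$ or $-\infty$. Following the treatment of the case $p>1$ in \cite{MaSh}, Lahti, Mal\'y and Shanmugalingam \cite{LMS} therefore introduced the \emph{restricted Neumann problem}, in which $I_f$ is minimized under the constraint $|u|\le1$.

Their existence theorem \cite[Theorem 4.15]{LMS} has three hypotheses besides the existence of traces and the normalization $\int f\,dP(\Om,\cdot)=0$. The boundary is codimension $1$ Ahlfors regular, the complement of $\Om$ has positive upper density at $\hcal$-a.e.\ boundary point, and $|f|\le1$. They show by an example in a square that larger data may fail to have a solution. For data with values in $\{-1,0,1\}$ they also prove boundary regularity, when $\partial\Om$ has positive mean curvature and the space is local \cite[Theorem 5.13]{LMS}.

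In $\R^n$, the semicontinuity of energies with boundary terms goes back to capillarity theory and to Modica \cite{Mod}. Cristoferi and Gravina \cite{CG} computed their relaxation on Lipschitz domains that are of class $C^1$ outside a closed null set. Schmidt \cite{Sch} identified a small-volume isoperimetric condition as the criterion for semicontinuity of perimeter functionals with measure data, also on very general domains. See \cite{KV} for Riemannian manifolds. In metric spaces, the related work known to us concerns the Dirichlet problem. Korte, Lahti, Li and Shanmugalingam \cite{KLLS} introduced the inner perimeter $P_+(\Om,\cdot)$ as a penalty for missing the boundary values, and G\'orny and Maz\'on \cite{GM} treated $L^1$ data on regular domains with Ahlfors regular boundary. Under positive mean curvature, the Dirichlet problem was solved for continuous data in \cite{LMSS} and for a.e.\ continuous data by Kline \cite{K}. Characteristic functions that are not traces of least gradient functions were found by Spradlin and Tamasan \cite{ST} in the disk and by Dos Santos \cite{DS} in smooth planar domains; see also \cite{G}.

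In this paper we determine exactly how large the Neumann data may be. We assume only that $\Om$ is a bounded open set of finite perimeter on which bounded $\BV$ functions have traces. In Section~\ref{sec:measure} we construct a bounded function $\kappa>0$ on $\partial^*\Om$ that depends only on $\Om$. Our main result, contained in Theorems~\ref{thm:exist} and~\ref{thm:sharp}, is that for every Borel function $h\ge0$,
\begin{equation}\label{eq:main}
\begin{gathered}
\text{the restricted problem is solvable for all $f$ of mean zero with $|f|\le h$}\\
\text{if and only if}\quad h\le\kappa\quad P(\Om,\cdot)\text{-a.e.}
\end{gathered}
\end{equation}
The ``if'' part always holds. The ``only if'' part holds when $P(\Om,\cdot)$ has no atoms, and it fails for an interval. For data exceeding $\kappa$, Theorem~\ref{thm:exist} gives the relaxed energy and characterizes the solutions.

Let $N$ be the set of boundary points at which $\Om$ has density one. Proposition~\ref{prop:values} shows that $\kappa\ge1$ if $\hcal(N)<\infty$. Either of the two geometric hypotheses of \cite[Theorem 4.15]{LMS} implies this condition by itself, so that theorem is a special case of ours. Example~\ref{ex:slits} shows that the condition cannot be omitted. If $\hcal(N)=0$, then $\kappa$ is the density of $P_+(\Om,\cdot)$ with respect to $P(\Om,\cdot)$, and this can exceed~$1$.

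In Section~\ref{sec:stab} we prove stability under weak convergence of the data, where \cite[Theorem 7.4]{LMS} requires convergence in norm. This is the key to the nonexistence results of Section~\ref{sec:non}. Those results also extend the Spradlin--Tamasan phenomenon to every $\Om$ as above whose perimeter measure is nonzero and has no atoms (Corollary~\ref{cor:ST}). Finally, in Section~\ref{sec:curv} we remove from the boundary regularity theorem of \cite{LMS} the locality of the space, the finiteness of $\hcal(\partial\Om)$, and the restriction to three values. As a consequence, under positive mean curvature the problem is solvable for all a.e.\ continuous data and for a dense $G_\delta$ set of integrable data (Theorem~\ref{thm:generic}).

Several ideas are borrowed. The construction of $\kappa$ is modeled on the inner perimeter of \cite{KLLS}, and Theorem~\ref{thm:kappa}(a) is a small-volume isoperimetric condition in the spirit of \cite{Sch}. The truncation of the data in Theorem~\ref{thm:exist} is the counterpart of the Yosida transform in \cite{CG}. Lemma~\ref{lem:dual} is a max-flow min-cut theorem of the kind introduced by Strang \cite{Str}. Baire category is used in Section~\ref{sec:non} as in the theory of differential inclusions, see \cite{DM}.

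\section{Notation and definitions}

Let $(X,d,\mu)$ be a complete metric space with at least two points, where $\mu$ is a Borel regular measure that is doubling with constant $C_d$ and supports a $(1,1)$-Poincar\'e inequality. Closed bounded subsets of $X$ are then compact. The codimension $1$ Hausdorff measure is
\[
\hcal(A)=\lim_{R\to0}\,\inf\Big\{\sum_i\frac{\mu(B(x_i,r_i))}{r_i}:\ A\subset\bigcup_iB(x_i,r_i),\ r_i\le R\Big\}.
\]
We write $E^1$ and $E^0$ for the sets of points where $E$ has density $1$ and $0$, and we put $\partial^*E=X\setminus(E^0\cup E^1)$.

For an open set $U$, the total variation $\|Du\|(U)$ is the infimum of $\liminf_i\int_Ug_i\,d\mu$ over locally Lipschitz functions $u_i\to u$ in $L^1_\loc(U)$ with upper gradients $g_i$. The perimeter is $P(E,\cdot)=\|D\chi_E\|$. We use the following standard facts, see \cite{M}. For $u\in\BV(U)$, the variation $\|Du\|$ extends to a finite Radon measure on $U$. We have $\|D(u+v)\|\le\|Du\|+\|Dv\|$, and composition with a $1$-Lipschitz function does not increase the variation. The variation in an open set is lower semicontinuous in $L^1_\loc$, and $\BV(U)$ is a Banach space. The coarea formula
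\[
\|Du\|(A)=\int_\R P(\{u>t\},A)\,dt
\]
holds for open sets $A$, and for Borel sets when the variation is finite. In particular, for each $z$ the ball $B(z,r)$ has finite perimeter for a.e.\ $r$. The perimeter is submodular, and applying this to $E$ and $X\setminus F$ gives
\begin{equation}\label{eq:submod}
P(E\setminus F,U)+P(F\setminus E,U)\le P(E,U)+P(F,U).
\end{equation}
If $U$ is bounded, a sequence bounded in both $L^\infty(U)$ and $\BV(U)$ has a subsequence converging in $L^1(U)$. This follows from \cite[Theorem 3.7]{M} after multiplication by cutoff functions.

For bounded $U$, bounded $u\in\BV(U)$ and Lipschitz $\eta$ we have the Leibniz rule
\begin{equation}\label{eq:leibniz}
\|D(\eta u)\|(U)\le\int_U|\eta|\,d\|Du\|+\Lip(\eta)\|u\|_{L^1(U)}.
\end{equation}
Indeed, for a uniformly bounded optimal sequence $(u_i)$, the measures $g_i\,d\mu$ converge to $\|Du\|$ against bounded continuous functions by the portmanteau theorem, and one applies the product rule to $\eta u_i$.

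By \cite[Theorem 5.3]{A} and \cite[Theorem 4.6]{AMP}, there is a constant $\alpha>0$ such that for all sets $E$ of finite perimeter and all Borel sets $A$,
\begin{equation}\label{eq:PH}
\alpha\,\hcal(A\cap\partial^*E)\le P(E,A)\le C_d\,\hcal(A\cap\partial^*E).
\end{equation}

A function $u$ on an open set $\Om$ has the \emph{trace} $Tu(x)$ at $x\in\partial\Om$ if the mean of $|u-Tu(x)|$ over $B(x,r)\cap\Om$ tends to zero with $r$. Traces of bounded functions respect sums, products, inequalities and composition with Lipschitz functions.

\medskip\noindent\textbf{Standing assumptions.}
The set $\Om\subset X$ is nonempty, bounded and open, $P(\Om,X)<\infty$, and every function in $\vcal:=\BV(\Om)\cap L^\infty(\Om)$ has a trace at $\hcal$-a.e.\ point of $\partial^*\Om$.
\medskip

We write
\[
\nu=P(\Om,\cdot),\qquad N=\partial\Om\cap\Om^1,\qquad \kcal=\{u\in\vcal:\ |u|\le1\}.
\]
By \eqref{eq:PH}, $\nu$ is concentrated on $\partial^*\Om$ and is comparable to $\hcal$ there. Relations between boundary functions are understood $\nu$-a.e. The exterior measure density condition of \cite{LMS} says precisely that $\hcal(N)=0$.

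\begin{definition}
For $f\in L^1(\nu)$ and $u\in\vcal$ let
\[
I_f(u)=\|Du\|(\Om)+\int f\,Tu\,d\nu,\qquad m(f)=\inf_{\kcal}I_f .
\]
A \emph{solution for $f$} is a function $u\in\kcal$ with $I_f(u)=m(f)$. We call $f$ \emph{balanced} if $\int f\,d\nu=0$.
\end{definition}

Note that $-\|f\|_{L^1(\nu)}\le m(f)\le0$. Only balanced data are considered in \cite{LMS}. Our existence results do not need this restriction, and our counterexamples satisfy it.

\section{Preliminary results}

In this section we collect three facts about traces. The first is that their mere existence forces a continuity property.

\begin{lemma}\label{lem:cont}
If $(v_k)\subset\vcal$ is uniformly bounded and $v_k\to0$ in $\BV(\Om)$, then $Tv_k\to0$ in $L^1(\nu)$.
\end{lemma}

\begin{proof}
By scaling and passing to subsequences, we may assume that $|v_k|\le1$ and $\sum_k\|v_k\|_{\BV(\Om)}<\infty$. For $s$ in the compact metric space $\{0,1\}^\N$ let $u_s=\sum_ks_kv_k\in\BV(\Om)$. The real and imaginary parts of $e^{iu_s}$ belong to $\vcal$, so $\Phi(s)=T(e^{iu_s})$ is defined, and $|\Phi(s)|=1$.

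Let $\Phi_j(s)(x)$ be the mean of $e^{iu_s}$ over $B(x,1/j)\cap\Om$. The map $s\mapsto u_s$ is continuous into $L^1(\Om)$. Hence, by dominated convergence, each $\Phi_j$ is continuous into $L^1(\nu;\mathbb C)$, and $\Phi_j(s)\to\Phi(s)$ in that space for every $s$. By Baire's theorem on pointwise limits, $\Phi$ has a point of continuity $s$. Changing the $k$th coordinate of $s$ multiplies $\Phi(s)$ by $e^{\pm iTv_k}$. Therefore $\int|e^{iTv_k}-1|\,d\nu\to0$, and the claim follows because $|Tv_k|\le1$.
\end{proof}

If $u\in\vcal$ and $Tu(x)\ne t$, then Chebyshev's inequality shows that $T\chi_{\{u>t\}}(x)=\chi_{\{Tu>t\}}(x)$. Thus
\begin{equation}\label{eq:tracelevel}
T\chi_{\{u>t\}}=\chi_{\{Tu>t\}}\quad\text{for all but countably many }t.
\end{equation}
The next two lemmas are variants of \cite[Proposition 3.8 and Lemma 3.16]{LMS}.

\begin{lemma}\label{lem:level}
Let $u$ be a solution for $f\in L^1(\nu)$, and put $E_t=\{u>t\}$. For a.e.\ $t\in(-1,1)$, the function $\chi_{E_t}-\chi_{\Om\setminus E_t}$ is a solution for $f$, and $E_t$ minimizes $I_f(\chi_E)$ among sets $E\subset\Om$ with $P(E,\Om)<\infty$.
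\end{lemma}

\begin{proof}
By the coarea formula, \eqref{eq:tracelevel} and Fubini's theorem,
\[
m(f)=I_f(u)=\frac12\int_{-1}^1I_f(\chi_{E_t}-\chi_{\Om\setminus E_t})\,dt .
\]
The integrand is at least $m(f)$, so it equals $m(f)$ for a.e.\ $t$. The last claim follows from $I_f(\chi_E-\chi_{\Om\setminus E})=2I_f(\chi_E)-\int f\,d\nu$.
\end{proof}

\begin{lemma}\label{lem:zero}
Suppose that $\hcal(N)<\infty$. Let $u\in\vcal$ with $0\le u\le1$, and let $\bar u$ be its extension by zero. Then $\bar u\in\BV(X)$, and for every Borel set $A\subset X$,
\[
0\le\|D\bar u\|(A)-\|Du\|(A\cap\Om)-\int_ATu\,d\nu\le C_d\,\hcal(A\cap N).
\]
\end{lemma}

\begin{proof}
By the coarea formula and \eqref{eq:tracelevel}, it suffices to treat $u=\chi_G$. According to \cite[Corollary 6.13]{KLLS}, if $\Om$ is a bounded open set of finite perimeter with $\hcal(N)<\infty$, then every $G\subset\Om$ with $P(G,\Om)<\infty$ has finite perimeter in $X$. So \eqref{eq:PH} applies to $G$ and to $\Om\setminus G$.

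The space $X$ is the disjoint union of $\Om$, $N$, $\Om^0$ and $\partial^*\Om$. On $N$ we have $P(G,\cdot)\le C_d\hcal$. The sets $\Om^0$ and $\partial^*\Om\cap\{T\chi_G=0\}$ lie in $G^0$, so $P(G,\cdot)$ vanishes on them. In the same way, $P(\Om\setminus G,\cdot)$ vanishes on $\partial^*\Om\cap\{T\chi_G=1\}$. Since $\chi_\Om=\chi_G+\chi_{\Om\setminus G}$, the triangle inequality gives $P(G,\cdot)=\nu$ on this last set. The rest of $\partial^*\Om$ is $\hcal$-null.
\end{proof}

\section{The critical boundary measure}\label{sec:measure}

In this section we compute the cost of changing the trace of a function while changing the function very little in $L^1(\Om)$. A sequence $(v_k)\subset\vcal$ is called \emph{vanishing} if it is uniformly bounded and tends to zero in $L^1(\Om)$.

\begin{lemma}\label{lem:cover}
For every Borel set $A\subset\partial^*\Om$ there is a vanishing sequence with $0\le v_k\le1$, $Tv_k=1$ on $A$, and $\limsup_k\|Dv_k\|(\Om)\le C_d\hcal(A)$.
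\end{lemma}

\begin{proof}
By \eqref{eq:PH}, $\hcal(A)<\infty$. Cover $A$ by balls $B_i$ of radii $r_i\le1/k$ with $\sum_i\mu(B_i)/r_i\le\hcal(A)+1/k$. The functions $\eta_i=(1-\dist(\cdot,B_i)/r_i)_+$ satisfy $\|\eta_i\|_{L^1(X)}\le C_d\mu(B_i)$ and $\|D\eta_i\|(X)\le C_d\mu(B_i)/r_i$. Take $v_k=\min\{1,\sum_i\eta_i\}$, which equals $1$ in a neighborhood of $A$.
\end{proof}

Define
\begin{equation}\label{eq:S}
S=\inf\,\liminf_{k\to\infty}\|Dw_k\|(\Om),
\end{equation}
where the infimum is over vanishing sequences with $0\le w_k\le1$ and $Tw_k\to1$ in $L^1(\nu)$. By Lemma~\ref{lem:cover}, $S<\infty$. A diagonal argument gives such a sequence with $\|Dw_k\|(\Om)\to S$. After passing to a subsequence, the measures $\|Dw_k\|$ converge weakly* on the compact set $\overline\Om$ to a measure $\sigma$ with $\sigma(\overline\Om)=S$. We fix $(w_k)$ and $\sigma$.

\begin{lemma}\label{lem:upper}
Let $a\le0\le b$ and let $g\colon\overline\Om\to[a,b]$ be a Borel function. There is a vanishing sequence with $a\le v_k\le b$, $Tv_k\to g$ in $L^1(\nu)$, and $\limsup_k\|Dv_k\|(\Om)\le\int|g|\,d\sigma$.
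\end{lemma}

\begin{proof}
If $g$ is Lipschitz, take $v_k=gw_k$ and use \eqref{eq:leibniz}. In general, approximate $g$ in $L^1(\nu+\sigma)$ by Lipschitz functions with values in $[a,b]$, and take a diagonal sequence.
\end{proof}

\begin{theorem}\label{thm:kappa}
We have $d\sigma=\kappa\,d\nu$ for a Borel function with $0<\kappa\le C_d/\alpha$. Moreover, the following hold.
\begin{enumerate}
\item Every vanishing sequence satisfies
\[
\liminf_{k\to\infty}\Big(\|Dv_k\|(\Om)-\int|Tv_k|\,d\sigma\Big)\ge0 .
\]
\item If $a\le0\le b$ and $g\colon\partial^*\Om\to[a,b]$ is Borel, then there is a vanishing sequence with $a\le v_k\le b$, $Tv_k=g$, and $\|Dv_k\|(\Om)\to\int|g|\,d\sigma$.
\end{enumerate}
\end{theorem}

In particular, for Borel sets $A\subset\partial^*\Om$,
\begin{equation}\label{eq:sigma}
\sigma(A)=\min\Big\{\liminf_{k\to\infty}\|Dv_k\|(\Om):\ (v_k)\text{ is vanishing and }Tv_k=\chi_A\Big\},
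\end{equation}
so $\sigma$ and $\kappa$ do not depend on the choice of $(w_k)$.

\begin{proof}
\emph{Step 1: absolute continuity.} Let $g\colon\overline\Om\to[0,1]$ be Borel, and let $(v_k)$ be vanishing with $0\le v_k\le1$ and $Tv_k\to g$ in $L^1(\nu)$. Let $(v_k')$ be given by Lemma~\ref{lem:upper} for $1-g$, with $[a,b]=[0,1]$. The functions $\min\{1,v_k+v_k'\}$ are admissible in \eqref{eq:S}, so
\[
\sigma(\overline\Om)=S\le\liminf_k\|Dv_k\|(\Om)+\int(1-g)\,d\sigma .
\]
That is,
\begin{equation}\label{eq:strong}
\int g\,d\sigma\le\liminf_k\|Dv_k\|(\Om).
\end{equation}
If $Z\subset\overline\Om$ is a Borel set with $\nu(Z)=0$, we may take $v_k=0$ and $g=\chi_Z$, and we get $\sigma(Z)=0$. Thus $d\sigma=\kappa\,d\nu$ with $0\le\kappa\in L^1(\nu)$.

\emph{Step 2: proof of \textup{(a)}.} Taking absolute values and scaling, we may assume that $0\le v_k\le1$. Pass to a subsequence that realizes the lower limit, such that $\|Dv_k\|(\Om)\to\ell\in[0,\infty]$ and $Tv_k\to g$ weakly* in $L^\infty(\nu)$. Then $\int Tv_k\,d\sigma\to\int g\,d\sigma$. By Mazur's lemma in $L^2(\nu)$, there are convex combinations $\tilde v_k$ of $\{v_j:j\ge k\}$ with $T\tilde v_k\to g$ in $L^1(\nu)$. They form a vanishing sequence with $\limsup_k\|D\tilde v_k\|(\Om)\le\ell$. By \eqref{eq:strong}, $\int g\,d\sigma\le\ell$, which is (a).

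\emph{Step 3: bounds for $\kappa$.} By (a), Lemma~\ref{lem:cover} and \eqref{eq:PH}, we have $\sigma(A)\le C_d\hcal(A)\le(C_d/\alpha)\nu(A)$ for Borel sets $A\subset\partial^*\Om$. Next apply Lemma~\ref{lem:upper} to the characteristic function of $Z=\{x\in\partial^*\Om:\kappa(x)=0\}$. The resulting sequence tends to zero in $\BV(\Om)$, while its traces tend to $\chi_Z$. Lemma~\ref{lem:cont} gives $\nu(Z)=0$.

\emph{Step 4: proof of \textup{(b)}.} We correct the error in the trace by a series, as is usual in extension theorems for $L^1$ data. Fix $\eps>0$, and put $\eps_j=2^{-j}\eps$ and $g_0=g$. By Lemma~\ref{lem:upper} and the boundedness of $\kappa$, we can choose $h_1,h_2,\ldots\in\vcal$ successively so that, with $g_j=g_{j-1}-Th_j$,
\[
\|h_j\|_{L^1(\Om)}\le\eps_j,\quad
\|Dh_j\|(\Om)\le\int|g_{j-1}|\,d\sigma+\eps_j,\quad
\int|g_j|\,d(\nu+\sigma)\le\eps_j .
\]
The sums $s_j=h_1+\dots+h_j$ converge in $\BV(\Om)$ to a function $s$. Let $\pi$ be the nearest point projection of $\R$ onto $[a,b]$, and let $v=\pi\circ s$. Then
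\[
\|v\|_{L^1(\Om)}\le\eps\quad\text{and}\quad\|Dv\|(\Om)\le\int|g|\,d\sigma+2\eps .
\]
The functions $\rho_j=\min\{|s-s_j|,b-a\}$ are uniformly bounded and tend to zero in $\BV(\Om)$, and $|v-\pi\circ s_j|\le\rho_j$. Hence $|Tv-\pi\circ(g-g_j)|\le T\rho_j$, and Lemma~\ref{lem:cont} yields $Tv=g$. Taking $\eps=1/k$ and using (a) for the lower bound, we obtain (b).
\end{proof}

We now identify $\kappa$ in the main cases. For open $U\subset X$, the \emph{inner perimeter} $P_+(\Om,U)$ of \cite{KLLS} is the infimum of $\liminf_i\int_Ug_i\,d\mu$, where $g_i$ are upper gradients of locally Lipschitz functions $\Psi_i$ on $U$ that vanish on $U\setminus\Om$ and tend to $\chi_\Om$ in $L^1(U)$. When $P_+(\Om,X)<\infty$, it extends to a Radon measure \cite[Appendix]{KLLS}.

\begin{proposition}\label{prop:values}
Suppose that $\hcal(N)<\infty$.
\begin{enumerate}
\item We have $\kappa\ge1$.
\item If $\hcal(N)=0$, then $\sigma=P_+(\Om,\cdot)$.
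\item If $X$ is unweighted $\R^n$, then $\kappa=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The zero extensions of $1-w_k$ tend to $\chi_\Om$ in $L^1(X)$. For open $U$, lower semicontinuity and Lemma~\ref{lem:zero} give
\begin{align*}
\nu(U)&\le\limsup_k\Big(\|Dw_k\|(U\cap\Om)+\int(1-Tw_k)\,d\nu\Big)+C_d\hcal(U\cap N)\\
&\le\sigma(\overline U)+C_d\hcal(U\cap N).
\end{align*}
Let $U$ be the $\delta$-neighborhood of a compact set $K\subset\partial^*\Om$, and let $\delta\to0$. Since $K\cap N=\emptyset$ and $\hcal(N)<\infty$, we get $\nu(K)\le\sigma(K)$. By inner regularity, $\nu\le\sigma$.

(b) Let $(\Psi_i)$ be admissible for $P_+(\Om,U)$; by truncation we may assume that $0\le\Psi_i\le1$. Let $0\le\eta\le1$ be Lipschitz with compact support in $U$. Then $\eta(1-\Psi_i)$ is a vanishing sequence with trace $\eta$. Theorem~\ref{thm:kappa}(a) and the product rule give $\int\eta\,d\sigma\le\liminf_i\int_Ug_i\,d\mu$. Thus $\sigma(U)\le P_+(\Om,U)$ for all open $U$, and it remains to show that $P_+(\Om,X)\le S$.

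Take $v_k$ from Theorem~\ref{thm:kappa}(b) with $g=1$ and $[a,b]=[0,1]$, and let $\psi_k$ be the zero extension of $1-v_k$. By Lemma~\ref{lem:zero}, $\|D\psi_k\|(X)=\|Dv_k\|(\Om)\to S$. Also, $\psi_k$ has approximate limit $0$ at $\hcal$-a.e.\ point of $X\setminus\Om$. By \cite[Proposition 3.19]{L}, any $\psi\in\BV(X)$ with this property is an $L^1(X)$-limit of Lipschitz functions compactly supported in $\Om$ whose energies tend to $\|D\psi\|(X)$. A diagonal sequence shows that $P_+(\Om,X)\le S$.

(c) We use the one-sided approximation idea of \cite{CT}. Let $F_k$ be the mollification of $\chi_\Om$ at scale $1/k$ by a standard radial kernel. Then $\|DF_k\|(\R^n)\le\nu(\R^n)$, and $F_k\to\frac12$ $\nu$-a.e.\ by De Giorgi's structure theorem. Thus the functions $z_k=2-2\max\{F_k,\frac12\}$ are admissible in \eqref{eq:S}. By the coarea formula,
\[
\|Dz_k\|(\Om)\le2\|DF_k\|(\R^n)-2\|D\min\{F_k,\tfrac12\}\|(\R^n).
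\]
Since $\min\{F_k,\frac12\}\to\frac12\chi_\Om$ in $L^1(\R^n)$, lower semicontinuity gives $S\le\nu(\R^n)$. Together with (a), this yields $\kappa=1$.
\end{proof}

\begin{example}
As in \cite[Section 4]{KLLS}, let $\Om$ be the unit ball of $\R^n$, and give Lebesgue measure the weight $1$ in $\Om$ and the weight $a\in(0,1)$ outside. Then $\nu$ is $a$ times the surface measure. The right-hand side of \eqref{eq:sigma} does not depend on $a$, so $\sigma$ is the surface measure, and $\kappa=1/a$.
\end{example}

\section{Existence of solutions}

In this section we prove the existence half of \eqref{eq:main}. It rests on a strengthened form of the lower semicontinuity of the variation.

\begin{lemma}\label{lem:split}
If $u_k,u\in\kcal$ and $u_k\to u$ in $L^1(\Om)$, then
\[
\|Du\|(\Om)\le\liminf_{k\to\infty}\Big(\|Du_k\|(\Om)-\int|Tu_k-Tu|\,d\sigma\Big).
\]
\end{lemma}

\begin{proof}
Let $0\le\eta\le1$ be Lipschitz with compact support in $\Om$. The sequence $v_k=(1-\eta)(u_k-u)$ is vanishing, and $Tv_k=Tu_k-Tu$. By \eqref{eq:leibniz},
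\[
\|Dv_k\|(\Om)\le\int_\Om(1-\eta)\,d\|Du_k\|+\int_\Om(1-\eta)\,d\|Du\|+o(1).
\]
Together with Theorem~\ref{thm:kappa}(a), this shows that the lower limit in the statement is at least
\[
\liminf_k\int_\Om\eta\,d\|Du_k\|-\int_\Om(1-\eta)\,d\|Du\|
\ge\int_\Om(2\eta-1)\,d\|Du\| .
\]
Here we used lower semicontinuity in the open sets $\{\eta>t\}$ and Fatou's lemma. Now let $\eta$ increase to $\chi_\Om$.
\end{proof}

For $f\in L^1(\nu)$ and $u\in\kcal$ put $f^\kappa=\max\{-\kappa,\min\{f,\kappa\}\}$ and
\[
c(f)=\int(|f|-\kappa)_+\,d\nu,\qquad
R_f(u)=\int(|f|-\kappa)_+(1+Tu\,\sgn f)\,d\nu\ge0 .
\]
Since $f-f^\kappa=(|f|-\kappa)_+\sgn f$, we have
\begin{equation}\label{eq:decomp}
I_f(u)=I_{f^\kappa}(u)-c(f)+R_f(u).
\end{equation}

\begin{theorem}\label{thm:exist}
Let $f\in L^1(\nu)$, and equip $\kcal$ with the topology of $L^1(\Om)$.
\begin{enumerate}
\item If $|f|\le\kappa$, then there is a solution for $f$ of the form $\chi_E-\chi_{\Om\setminus E}$. This applies in particular when $\hcal(N)<\infty$ and $|f|\le1$.
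\item The lower semicontinuous envelope of $I_f$ on $\kcal$ is $I_{f^\kappa}-c(f)$. The functional $I_f$ is lower semicontinuous on $\kcal$ if and only if $|f|\le\kappa$.
\item A function $u$ is a solution for $f$ if and only if it is a solution for $f^\kappa$ and $Tu=-\sgn f$ on $\{|f|>\kappa\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) If $|f|\le\kappa$, then for $u,v\in\kcal$,
\begin{equation}\label{eq:compare}
I_f(v)\ge\|Dv\|(\Om)-\int|Tv-Tu|\,d\sigma+\int f\,Tu\,d\nu .
\end{equation}
So $I_f$ is lower semicontinuous by Lemma~\ref{lem:split}. A minimizing sequence has bounded variations, since $\|Dv\|(\Om)\le I_f(v)+\|f\|_{L^1(\nu)}$. It therefore has a subsequence converging in $\kcal$, and the limit is a solution. Now use Lemma~\ref{lem:level} and Proposition~\ref{prop:values}(a).

(b) By the proof of (a) and \eqref{eq:decomp}, $I_{f^\kappa}-c(f)$ is a lower semicontinuous minorant of $I_f$. Given $u\in\kcal$, let
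\[
g=-(\sgn f+Tu)\chi_{\{|f|>\kappa\}},
\]
and note that $f^\kappa g=-\kappa|g|$. Take $(v_k)$ from Theorem~\ref{thm:kappa}(b), and let $u_k$ be the truncation of $u+v_k$ to $[-1,1]$. Then $u_k\to u$ in $L^1(\Om)$ and $Tu_k=Tu+g$. Hence $R_f(u_k)=0$, and
\[
I_f(u_k)+c(f)=I_{f^\kappa}(u_k)\le I_{f^\kappa}(u)+\|Dv_k\|(\Om)-\int|g|\,d\sigma\longrightarrow I_{f^\kappa}(u).
\]
This identifies the envelope. If it equals $I_f$, then evaluation at $u=0$ gives $c(f)=0$, that is, $|f|\le\kappa$.

(c) By (b), $m(f)=m(f^\kappa)-c(f)$. So \eqref{eq:decomp} becomes
\[
I_f(u)-m(f)=\big(I_{f^\kappa}(u)-m(f^\kappa)\big)+R_f(u),
\]
and both terms on the right are nonnegative.
\end{proof}

\begin{remark}\label{rem:euclid}
In unweighted $\R^n$, the standing assumptions hold, and $\kappa=1$, for every nonempty bounded open set with $\hcal^{n-1}(\partial\Om)<\infty$. Only the traces need comment. By \cite[Corollary 6.13]{KLLS} and \eqref{eq:PH}, every $G\subset\Om$ of finite perimeter in $\Om$ satisfies $P(G,\R^n)\le P(G,\Om)+C_d\hcal(\partial\Om)$. By the coarea formula, the zero extension of any $u\in\vcal$ is then in $\BV(\R^n)$. It has one-sided traces a.e.\ on the reduced boundary of $\Om$ by \cite[Theorem 3.77]{AFP}. The inner one is $Tu$, because $\Om$ blows up to a half-space there.
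\end{remark}

\section{Stability}\label{sec:stab}

In this section we allow the data to oscillate.

\begin{theorem}\label{thm:stab}
Let $|f_k|\le\kappa$ and $f_k\to f$ weakly in $L^2(\nu)$. Then $m(f_k)\to m(f)$. If $u_k$ is a solution for $f_k$, then a subsequence of $(u_k)$ converges in $L^1(\Om)$ to a solution for $f$.
\end{theorem}

\begin{proof}
Solutions $u_k$ exist by Theorem~\ref{thm:exist}. Since $m(f_k)\le0$, they satisfy $\|Du_k\|(\Om)\le S$. So any subsequence has a further subsequence that converges to some $u\in\kcal$. Along it, \eqref{eq:compare} for the data $f_k$, Lemma~\ref{lem:split}, and the convergence $\int f_kTu\,d\nu\to\int fTu\,d\nu$ give $I_f(u)\le\liminf_kI_{f_k}(u_k)$. Hence for every $v\in\kcal$,
\[
I_f(u)\le\liminf_km(f_k)\le\limsup_km(f_k)\le\lim_kI_{f_k}(v)=I_f(v).
\]
Thus $u$ is a solution for $f$. The choice $v=u$ shows that $m(f_k)\to m(f)$ along this subsequence, and so along the whole sequence.
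\end{proof}

\section{Nonexistence above the threshold}\label{sec:non}

A failure of semicontinuity does not by itself rule out minimizers; indeed, Section~\ref{sec:curv} provides many. In this section we show that $\kappa$ is nevertheless the exact threshold for existence.

We use the following case of Fan's minimax theorem \cite{Fan}. Let $G$ be a nonempty weakly compact convex subset of a Hilbert space and let $V$ be a nonempty convex set. If $L\colon V\times G\to\R$ is convex in the first variable, and affine and weakly continuous in the second, then $\max_G\inf_VL=\inf_V\max_GL$.

\begin{lemma}\label{lem:dual}
For every $f\in L^\infty(\nu)$ there is a function $g$ such that $|g|\le|f|$, $I_g\ge0$ on $\vcal$, and $\|f-g\|_{L^1(\nu)}=-m(f)$.
\end{lemma}

\begin{proof}
Let $G=\{g\in L^2(\nu):-f_-\le g\le f_+\}$. For $u\in\vcal$ and $g\in G$ put
\[
L(u,g)=I_g(u)+\int|g|\,d\nu=\|Du\|(\Om)+\int g\,(Tu+\sgn f)\,d\nu .
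\]
Maximizing pointwise, we find
\[
\max_{g\in G}L(u,g)=\|Du\|(\Om)+\int\big(f_+(1+Tu)_++f_-(1-Tu)_+\big)\,d\nu .
\]
This quantity does not increase when $u$ is truncated to $[-1,1]$, and for $u\in\kcal$ it equals $I_f(u)+\int|f|\,d\nu$. By the minimax theorem there is $g\in G$ with
\[
\inf_\vcal I_g+\int|g|\,d\nu=m(f)+\int|f|\,d\nu .
\]
In particular $\inf_\vcal I_g$ is finite, and so it is zero by homogeneity. Finally, $|f-g|=|f|-|g|$ for $g\in G$.
\end{proof}

\begin{proposition}\label{prop:baire}
Let $A\subset\partial^*\Om$ be a Borel set containing no atom of $\nu$. There is a balanced function $f_0$ with $|f_0|=\kappa\chi_A$ and $m(f_0)=0$, such that every solution $u$ for $f_0$ has $\|Du\|(\Om)=0$.
\end{proposition}

\begin{proof}
Consider
\[
\bcal=\{g\in L^2(\nu):\ |g|\le\kappa\chi_A\text{ and }I_g\ge0\text{ on }\kcal\}.
\]
This set contains $0$, and it is bounded and weakly closed in the separable space $L^2(\nu)$. With the weak topology it is therefore compact and metrizable. Each $g\in\bcal$ has $m(g)=0$, and is balanced since $I_g(\pm1)\ge0$. The set $Z=\{u\in\kcal:\|Du\|(\Om)=0\}$ is closed in $L^1(\Om)$. For $j\in\N$ let
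\begin{align*}
U_j&=\Big\{g\in\bcal:\ \int|g|\,d\nu>\sigma(A)-1/j\Big\},\\
V_j&=\big\{g\in\bcal:\ \dist_{L^1(\Om)}(u,Z)<1/j\text{ for every solution $u$ for }g\big\}.
\end{align*}
Any $f_0\in\bigcap_j(U_j\cap V_j)$ has the required properties. By Baire's theorem, it suffices to show that these sets are open and dense in $\bcal$.

The complement of $V_j$ is closed by Theorem~\ref{thm:stab}. If $g\in\bcal$ and $0<t<1$, then for $u\in\kcal$,
\[
I_{tg}(u)=tI_g(u)+(1-t)\|Du\|(\Om)\ge(1-t)\|Du\|(\Om).
\]
So $tg\in\bcal$, and all solutions for $tg$ lie in $Z$. Letting $t\to1$ shows that $V_j$ is dense.

The set $U_j$ is open because the $L^1$-norm is weakly lower semicontinuous. To prove that it is dense, fix $g\in\bcal$. For each $k$, divide $A$ into finitely many Borel sets of diameter at most $1/k$. On each piece $A'$ we have $|\int_{A'}g\,d\nu|\le\sigma(A')$, and $\sigma$ has no atoms there. Hence there is a Borel set $F\subset A'$ with
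\[
\sigma(F)-\sigma(A'\setminus F)=\int_{A'}g\,d\nu .
\]
Define $f_k=\kappa$ on $F$ and $f_k=-\kappa$ on $A'\setminus F$, and let $f_k=0$ outside $A$. Then $|f_k|=\kappa\chi_A$, and $f_k-g$ has integral zero over each piece. It follows that $\int\phi\,(f_k-g)\,d\nu\to0$ for all $\phi\in C(\partial\Om)$, and so $f_k\to g$ weakly in $L^2(\nu)$.

The functions $f_k$ need not belong to $\bcal$. However, $m(f_k)\to m(g)=0$ by Theorem~\ref{thm:stab}, and so Lemma~\ref{lem:dual} provides $g_k\in\bcal$ with $\|f_k-g_k\|_{L^1(\nu)}\to0$. As all these functions are uniformly bounded, $g_k\to g$ weakly. Moreover $\int|g_k|\,d\nu\to\sigma(A)$, so $g_k\in U_j$ for large $k$.
\end{proof}

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item Let $A\subset\partial^*\Om$ be a Borel set with $\nu(A)>0$ that contains no atom of $\nu$. There is a balanced function $f_0$ with $|f_0|=\kappa\chi_A$ such that, for $t\ge0$, a solution for $tf_0$ exists if and only if $t\le1$.
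\item Suppose that $\nu$ has no atoms, and let $h\colon\partial^*\Om\to[0,\infty]$ be Borel. Then every balanced $f\in L^1(\nu)$ with $|f|\le h$ has a solution if and only if $h\le\kappa$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Take $f_0$ from Proposition~\ref{prop:baire}. For $t\le1$ apply Theorem~\ref{thm:exist}(a). Let $t>1$. Then $(tf_0)^\kappa=f_0$, and $\{|tf_0|>\kappa\}=A$ because $\kappa>0$. If $u$ were a solution for $tf_0$, then by Theorem~\ref{thm:exist}(c) it would be a solution for $f_0$ with $Tu=-\sgn f_0$ on $A$. We would then have $\|Du\|(\Om)=0$ and
\[
0=m(f_0)=I_{f_0}(u)=-\sigma(A)<0,
\]
which is impossible.

(b) Sufficiency is Theorem~\ref{thm:exist}(a). If $h\le\kappa$ fails, there is $t>1$ such that $A=\{h\ge t\kappa\}$ has positive measure. By (a), the balanced function $tf_0$ has no solution, although $|tf_0|\le h$.
\end{proof}

Atoms have to be excluded. For $\Om=(0,1)\subset\R$ we have $\kappa=1$, but every balanced datum has a solution, namely $0$ or $\pm(2x-1)$.

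The same construction applies to the Dirichlet problem.

\begin{corollary}\label{cor:ST}
Suppose that $\nu$ is nonzero and has no atoms. Then there is a Borel set $F\subset\partial^*\Om$ such that
\[
\inf\{\|Du\|(\Om):\ u\in\BV(\Om),\ Tu=\chi_F\}
\]
is finite and is not attained.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:baire} with $A=\partial^*\Om$, and let $F=\{f_0<0\}$. Since $f_0$ is balanced, $\sigma(F)=S/2>0$. By Theorem~\ref{thm:kappa}(b), the infimum is at most $S/2$. Suppose that $u$ attains it. We may assume that $0\le u\le1$, and then $v=2u-1$ satisfies $I_{f_0}(v)=2\|Du\|(\Om)-S\le0$. Thus $v$ is a solution for $f_0$. But then $\|Dv\|(\Om)=0$ and $I_{f_0}(v)=-S<0$, contrary to $m(f_0)=0$.
\end{proof}

\begin{remark}
For the sets in Remark~\ref{rem:euclid} with $n\ge2$, all data with $|f|\le1$ have solutions, while for each $\eps>0$ some balanced datum with values $\pm(1+\eps)$ has none. Proposition~\ref{prop:baire} also gives, even on a Euclidean ball, data with values $\pm1$ and minimal energy zero. Hence the remark in the introduction of \cite{LMS}, that under positive mean curvature nonzero three-valued data lead to negative energy, does not extend to all measurable data.
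\end{remark}

The next example shows that the bound $|f|\le1$ does not ensure existence when $\hcal(N)=\infty$.

\begin{example}\label{ex:slits}
Fix $0<\tau<1$. Let $\Om$ be obtained from $Q=(0,1)^2$ in the unweighted plane by removing the segments
\[
[\,j2^{-k},(j+1-\tau)2^{-k}]\times\{2^{-k}\},\qquad k\ge1,\quad 0\le j<2^k .
\]
Then $\Om$ is a domain, and $\nu$ is the length measure on $\partial Q$.

To see that traces exist, let $u\in\BV(\Om)$ and consider the pairwise disjoint rectangles
\[
W=(j2^{-k},(j+1)2^{-k})\times(\tfrac34\,2^{-k},\tfrac54\,2^{-k}).
\]
Let $\Gamma$ be the horizontal midline of $W$. Let $u^\pm$ be the traces of $u$ on $\Gamma$ from the two halves of $W$, and let $c^\pm$ be the means of $u$ over these halves. The trace and Poincar\'e inequalities give $\int_\Gamma|u^\pm-c^\pm|\,ds\le C\|Du\|(W\cap\Om)$ with an absolute constant $C$. On the gap $\Gamma\cap\Om$, whose length is $\tau2^{-k}$, the integral of $|u^+-u^-|$ is at most $\|Du\|(W\cap\Om)$. So $\tau2^{-k}|c^+-c^-|\le(2C+1)\|Du\|(W\cap\Om)$, and hence
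\[
\int_\Gamma|u^+-u^-|\,ds\le(4C+1)\tau^{-1}\|Du\|(W\cap\Om).
\]
Summing over the rectangles shows that $u\in\BV(Q)$. Thus $u$ has a trace a.e.\ on $\partial Q$.

The characteristic functions of $\Om\cap\{x_2<2^{-k}\}$ form a vanishing sequence. They have variation $\tau$ in $\Om$ and trace $1$ on the bottom side of $Q$. By Theorem~\ref{thm:kappa}(a), that side has $\sigma$-measure at most $\tau$, so $\kappa<1$ on a set of positive length. By Theorem~\ref{thm:sharp}, some balanced $f$ with $|f|\le1$ has no solution.
\end{example}

\section{When $\partial\Om$ has positive mean curvature}\label{sec:curv}

In this section we show that, under a curvature condition, the data without solutions are exceptional.

Let $B$ be a ball of finite perimeter. A \emph{solution set for $B$} is a set $K$ that minimizes $P(K,X)$ subject to $K\setminus\Om=B\setminus\Om$. Such sets exist by compactness and lower semicontinuity. By the coarea formula, their characteristic functions are weak solutions to the Dirichlet problem with data $\chi_B$ in the sense of \cite{LMSS}.

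\begin{definition}
The boundary $\partial\Om$ has \emph{positive mean curvature} if for every $z\in\partial\Om$ there are $r_z>0$ and a nondecreasing function $\varphi_z\colon(0,\infty)\to(0,\infty)$ such that
\[
\mu\big(B(z,\varphi_z(r))\setminus K\big)=0
\]
whenever $0<r<r_z$, $P(B(z,r),X)<\infty$, and $K$ is a solution set for $B(z,r)$.
\end{definition}

This is the form of the condition used in \cite{K}. It is implied by the one in \cite{LMS,LMSS}, where $r_z$ and $\varphi_z$ do not depend on $z$.

\begin{theorem}\label{thm:reg}
Suppose that $\hcal(N)=0$ and that $\partial\Om$ has positive mean curvature. Let $u$ be a solution for $f\in L^1(\nu)$, let $z\in\partial\Om$, and let $0<r<\min\{R,r_z\}$. If $f\le-1$ on $B(z,R)$, then $u=1$ a.e.\ in $B(z,\varphi_z(r))\cap\Om$. If $f\ge1$ on $B(z,R)$, then $u=-1$ a.e.\ in that set.
\end{theorem}

\begin{proof}
The second claim follows from the first by a change of signs. Increasing $r$ slightly, we may assume that $B=B(z,r)$ has finite perimeter. Let $K$ be a solution set for $B$. As in \cite{LMS}, we compare $K$ with the level sets of $u$; the use of \eqref{eq:submod} makes locality unnecessary.

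First let $y\in\partial\Om$ with $d(y,z)>r$. Choose a ball $B'=B(y,\rho)$ of finite perimeter that is disjoint from $B$ and has $\rho<r_y$, and let $K'$ be a solution set for $B'$. Outside $\Om$, the sets $K\setminus K'$ and $K'\setminus K$ agree with $B$ and $B'$, respectively. By \eqref{eq:submod}, both are solution sets. In particular $K'\setminus K$ contains almost all of $B(y,\varphi_y(\rho))$. Thus
\begin{equation}\label{eq:away}
T\chi_{K\cap\Om}(y)=0\quad\text{whenever }y\in\partial\Om\text{ and }d(y,z)>r .
\end{equation}

Now let $t\in(-1,1)$ be as in Lemma~\ref{lem:level}, and put $E=\{u>t\}$ and $G=\Om\setminus E$. Comparing $E$ with $E\cup(G\cap K)$ and using \eqref{eq:away}, we get
\[
P(G,\Om)\le P(G\setminus K,\Om)+\int f\,T\chi_{G\cap K}\,d\nu
\le P(G\setminus K,\Om)-\int T\chi_{G\cap K}\,d\nu .
\]
Add $\int T\chi_G\,d\nu$ to both sides. By Lemma~\ref{lem:zero}, the result is $P(G,X)\le P(G\setminus K,X)$. Then \eqref{eq:submod} gives $P(K\setminus G,X)\le P(K,X)$. Since $G\subset\Om$, the set $K\setminus G$ is a solution set for $B$, and so $\mu(G\cap B(z,\varphi_z(r)))=0$. Hence $u>t$ a.e.\ in $B(z,\varphi_z(r))\cap\Om$, and we let $t\to1$.
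\end{proof}

To pass from continuous to generic data, we use the defect
\[
D(f)=\sup\{R_f(u):\ u\text{ is a solution for }f^\kappa\}\in[0,2c(f)].
\]
By Theorem~\ref{thm:exist}, $f$ has a solution whenever $D(f)=0$. The following lemma needs only the standing assumptions.

\begin{lemma}\label{lem:usc}
The function $D$ is upper semicontinuous on $L^1(\nu)$.
\end{lemma}

\begin{proof}
Let $f_k\to f$ in $L^1(\nu)$. We may assume that $D(f_k)$ converges. Choose solutions $u_k$ for $f_k^\kappa$ with $R_{f_k}(u_k)\ge D(f_k)-1/k$. We have $f_k^\kappa\to f^\kappa$ in $L^1(\nu)$, and hence in $L^2(\nu)$. By Theorem~\ref{thm:stab}, a subsequence of $(u_k)$ converges to a solution $u$ for $f^\kappa$, and
\[
I_{f^\kappa}(u_k)=m(f_k^\kappa)+o(1)\to I_{f^\kappa}(u).
\]
With $h_k=Tu_k-Tu$, this says that $\|Du_k\|(\Om)-\|Du\|(\Om)+\int f^\kappa h_k\,d\nu\to0$. Lemma~\ref{lem:split} now gives
\[
\limsup_k\int\big(\kappa|h_k|+f^\kappa h_k\big)\,d\nu\le0 .
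\]
The integrand is nonnegative, and on $\{|f|>\kappa\}$ it equals $2\kappa(h_k\sgn f)_+$. Since $\kappa>0$, it follows that $(h_k\sgn f)_+\to0$ in measure on that set. By dominated convergence, $\limsup_kR_f(u_k)\le R_f(u)\le D(f)$. Finally, $|R_{f_k}(u_k)-R_f(u_k)|\le2\|f_k-f\|_{L^1(\nu)}\to0$.
\end{proof}

\begin{theorem}\label{thm:generic}
Suppose that $\hcal(N)=0$ and that $\partial\Om$ has positive mean curvature. Then every $f\in L^1(\nu)$ that is continuous at $\nu$-a.e.\ point of $\partial^*\Om$ has a solution. Moreover, the data having a solution include a dense $G_\delta$ subset of $L^1(\nu)$, and a dense $G_\delta$ subset of the subspace of balanced functions.
\end{theorem}

\begin{proof}
Let $f$ be continuous $\nu$-a.e., and let $u$ be any solution for $f^\kappa$. By Proposition~\ref{prop:values}(a), $\kappa\ge1$. So a.e.\ point $z\in\{f<-\kappa\}$ has a neighborhood in which $f\le-1$, and hence also $f^\kappa\le-1$. Theorem~\ref{thm:reg}, applied to $f^\kappa$, gives $Tu(z)=1$. In the same way, $Tu=-1$ on $\{f>\kappa\}$. Thus $R_f(u)=0$, and so $D(f)=0$.

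By Lemma~\ref{lem:usc}, $\{D=0\}=\bigcap_j\{D<1/j\}$ is a $G_\delta$ set, and we have just seen that it contains $C(\partial\Om)$. Continuous functions are dense in $L^1(\nu)$. Subtracting means shows that balanced continuous functions are dense among balanced functions.
\end{proof}

\end{document}
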